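\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dtv}{d_{\mathrm{TV}}(\PP,\QQ)}
\newcommand{\eps}{\varepsilon}

\title{On Approximating Total Variation Distance\\ Between Mixtures of Product Distributions by Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Fu, Yang, and Zhang proved that the total variation distance between two mixtures of product distributions over $[q]^n$, with a constant number $k$ of components in total, can be approximated within a factor $1\pm\eps$ in randomized time $O(q^2(nq)^{2k-2}/\eps^2)$. We give a short elementary proof, which also lowers this bound to $O((nq)^k/\eps^2)$. The algorithm adds $1/(nq)$ to every marginal probability of every component, renormalizes, and performs importance sampling from the uniform mixture of the smoothed components. The analysis consists of one induction on $n$ and Chebyshev's inequality.
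\end{abstract}

\section{Introduction}

For a real function $f$ on a finite set $\Omega$, write $\|f\|_1=\sum_{x\in\Omega}|f(x)|$. Two distributions $\PP$ and $\QQ$ on $\Omega$ have \emph{total variation distance (TV-distance)}
\[
\dtv=\frac12\|\PP-\QQ\|_1 .
\]
When the distributions are high-dimensional and succinctly described, this sum has exponentially many terms, and its value may be exponentially small.

Evaluating it exactly is $\#\mathsf P$-hard already for product distributions~\cite{BGM23}, so one asks for a \emph{relative-error} approximation. For product distributions, Feng, Guo, Jerrum, and Wang~\cite{FGJW23} found a fully polynomial randomized approximation scheme (FPRAS). A deterministic scheme~\cite{FLL24} and a linear-time randomized scheme~\cite{ABG26} followed.

This paper concerns \emph{mixtures of product distributions} over $[q]^n$, where $[q]=\{1,\ldots,q\}$:
\begin{equation}\label{eq:mixtures}
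\PP=\sum_{s=1}^{k_1}\alpha^{(s)}\bigotimes_{i=1}^n\PP_i^{(s)},
\qquad
\QQ=\sum_{t=1}^{k_2}\beta^{(t)}\bigotimes_{i=1}^n\QQ_i^{(t)} .
\end{equation}
Here $\alpha$ and $\beta$ are probability vectors, and all $\PP_i^{(s)}$ and $\QQ_i^{(t)}$ are distributions on $[q]$.

\begin{problem}\label{prob:tv}
Relative approximation of the TV-distance for mixtures.
\begin{itemize}
\item \textbf{Input}: the weights and marginals in~\eqref{eq:mixtures}, and an accuracy $\eps>0$.
\item \textbf{Output}: an estimate $\hat d$ with $|\hat d-\dtv|\le\eps\cdot\dtv$.
\end{itemize}
\end{problem}

We assume $\eps<1$, since otherwise $\hat d=0$ is a valid answer. As usual for this problem, arithmetic operations, comparisons, and uniform draws from $(0,1)$ have unit cost.

The main theorem of Feng, Fu, Yang, and Zhang~\cite[Theorem~1.2]{FFYZ26} states that, for constant $k=k_1+k_2$, Problem~\ref{prob:tv} can be solved with probability at least $99\%$ in time $O(q^2(nq)^{2(k-1)}/\eps^2)$. We reprove it in the following form.

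\begin{theorem}\label{thm:main}
Let $k_1,k_2\ge1$ be constants and put $k=k_1+k_2$. A randomized algorithm solves every instance of Problem~\ref{prob:tv} with probability at least $99\%$ in time $O((nq)^k/\eps^2)$.
\end{theorem}

Since $k\ge2$, we have $k\le2(k-1)$, so Theorem~\ref{thm:main} implies their theorem together with its running time. Our proof, in Section~\ref{sec:algorithm}, uses no outside result other than Chebyshev's inequality. We do not treat the separate results of~\cite{FFYZ26} on Boolean subcubes.

Two other approximation schemes for mixtures have appeared since~\cite{FFYZ26}. Fu~\cite{Fu26} gave a deterministic one, with running time $\widetilde O(nq(n/\eps)^{2k})$ for constant $k$. Bhattacharyya, Cormode, Fu, and Meel~\cite{BCFM26} gave an FPRAS whose running time is polynomial in $k$ as well, and which is much faster than ours for large $k$. Both works also cover further models, and both rely on $\ell_1$ Lewis weights. Our contribution is the simplicity of the algorithm and its proof; Remark~\ref{rem:comparison} compares the arguments.

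\paragraph{Open problems}
Our algorithm averages one function over independent samples from a distribution given in closed form. We do not know whether an equally explicit distribution achieves the polynomial dependence on $k$ obtained in~\cite{BCFM26}.

\section{Technical Overview}\label{sec:overview}

If $X$ is drawn from a distribution $\pi$ of full support, then $|\PP(X)-\QQ(X)|/(2\pi(X))$ is an unbiased estimator of $\dtv$. Polynomially many samples give a relative approximation if this estimator never exceeds its mean by more than a polynomial factor. We therefore look for a $\pi$ such that $f=\PP-\QQ$ satisfies
\begin{equation}\label{eq:goal}
|f(x)|\le \mathrm{poly}(n,q)\cdot\|f\|_1\cdot\pi(x)\qquad\text{for all }x\in[q]^n .
\end{equation}

A mixture of the input components need not work. For $n=1$, $\PP=(1,0)$ and $\QQ=(1-\delta,\delta)$, half of $\|f\|_1$ comes from a point to which any such mixture gives mass at most $\delta$. We repair this by adding $\eta=1/(nq)$ to every marginal probability. The total mass of a component then grows only by the factor $(1+1/n)^n<3$. Guarding a sampling distribution against small probabilities is a familiar idea, known as defensive importance sampling~\cite{Hes95}. What we show is that doing so in each coordinate already gives~\eqref{eq:goal}.

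To bound $|f(x)|$, we remove the last coordinate. Let $\ell$ be the least probability that a component assigns to the symbol $x_n$, and split each component's probability of $x_n$ into $\ell$ and a remainder. The first part contributes a factor $\ell$, which is no larger than the corresponding factor of any component. In the second part, one component has disappeared. That can happen at most $k-1$ times before nothing is left, and we pay a factor $1/\eta$ each time.

\begin{remark}[Comparison with earlier proofs]\label{rem:comparison}
Subtracting the least marginal to eliminate a component is not our idea. It underlies the coupling of~\cite{FFYZ26}, which adapts a moment-matching argument of Kwon, Efroni, Caramanis, and Mannor~\cite{KECM23}; a similar elimination appears in work of Chen and Moitra~\cite{CM19}.

In~\cite{FFYZ26} the algorithm carries out this recursion. The proof has to construct a recursive coupling, verify its marginals, compare its failure probability with the TV-distance through low-order marginals, count its states, and implement three queries by dynamic programming. Here the recursion occurs only in the analysis, and at a single point $x$, so there is no coupling, state space, or dynamic program. Because we allow arbitrary real weights, the induction also has no renormalization and none of the error terms that come with it.

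The algorithms of~\cite{BCFM26,Fu26} maintain a list of vectors in $\mathbb R^k$ and compress it after each coordinate, approximately preserving the $\ell_1$ norm of every linear projection. The proof in~\cite{BCFM26} is short once such a compression is available, but it obtains the compression from the Lewis-weight sampling theorem of Cohen and Peng~\cite{CP15} and an algorithm for computing the weights. The proof in~\cite{Fu26} normalizes by Lewis weights and then merges vectors with nearby directions. Our argument needs no compression.
\end{remark}

\section{Algorithm for Mixtures of Product Distributions}\label{sec:algorithm}

The following lemma supplies~\eqref{eq:goal}. By convention, $[q]^0$ is a single point, an empty sum is $0$, and an empty product is $1$.

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
Let $n,k\ge0$ be integers and let $0<\eta\le1$. Let $f=\sum_{s=1}^k w_s\bigotimes_{i=1}^n\mu_i^{(s)}$, where the $w_s$ are real numbers and the $\mu_i^{(s)}$ are distributions on $[q]$. Then every $x\in[q]^n$ satisfies
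\begin{equation}\label{eq:pointwise}
\eta^{k-1}|f(x)|\le\|f\|_1\sum_{s=1}^k\prod_{i=1}^n\bigl(\mu_i^{(s)}(x_i)+\eta\bigr).
\end{equation}
\end{lemma}

We first deduce the theorem and then prove the lemma.

\subsection{The smoothed estimator}

List the $k=k_1+k_2$ components of $\PP$ and $\QQ$ together as $\bigotimes_{i=1}^n\mu_i^{(s)}$ for $s\in[k]$. Put $\eta=1/(nq)$ and define
\[
\pi(x)=\frac1k\sum_{s=1}^k\prod_{i=1}^n\frac{\mu_i^{(s)}(x_i)+\eta}{1+1/n},
\qquad
Z(x)=\frac{|\PP(x)-\QQ(x)|}{2\pi(x)} .
\]
Each factor in $\pi$ is positive and sums to $1$ over $x_i\in[q]$. Thus $\pi$ is a mixture of $k$ product distributions and has full support.

\paragraph{Algorithm}
Let $B=3k(nq)^{k-1}$ and $m=\lceil100B/\eps^2\rceil$. Draw $X^{(1)},\ldots,X^{(m)}$ independently from $\pi$, and output $\hat d=\frac1m\sum_{j=1}^m Z(X^{(j)})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d=\dtv$. If $d=0$, then $Z$ vanishes identically and the output is exact, so assume $d>0$. By the definition of $Z$, we have $\mathbf E_\pi[Z]=d$.

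Apply Lemma~\ref{lem:pointwise} to $f=\PP-\QQ$, which has weights $w=(\alpha,-\beta)$ and norm $\|f\|_1=2d$. The sum in~\eqref{eq:pointwise} equals $k(1+1/n)^n\pi(x)\le3k\,\pi(x)$. Hence $|f(x)|\le2dB\,\pi(x)$, that is, $0\le Z(x)\le Bd$ for all $x$. It follows that $\mathbf{Var}_\pi[Z]\le\mathbf E_\pi[Z^2]\le Bd^2$, and Chebyshev's inequality gives
\[
\mathbf{Pr}\bigl[\,|\hat d-d|>\eps d\,\bigr]\le\frac{Bd^2}{m\eps^2d^2}\le\frac1{100}.
\]

To sample from $\pi$, choose $s\in[k]$ uniformly and draw the $n$ coordinates independently from the smoothed marginals of component $s$. This takes time $O(k+nq)$. Evaluating $\PP$, $\QQ$ and $\pi$ at the sample takes time $O(nk)$. For constant $k$, the total time is $O(m\cdot nq)=O((nq)^k/\eps^2)$.
\end{proof}

\subsection{Proof of the pointwise bound}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
We use induction on $n$, for all $k$ at once. If $k=0$, both sides of~\eqref{eq:pointwise} are zero. If $n=0$ and $k\ge1$, then $|f(x)|=\|f\|_1$, and~\eqref{eq:pointwise} holds because $\eta^{k-1}\le1\le k$.

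Now let $n,k\ge1$, and write $x=(y,c)$ with $y\in[q]^{n-1}$ and $c\in[q]$. Put $\ell=\min_s\mu_n^{(s)}(c)$, and order the components so that $s=k$ attains this minimum. For $z\in[q]^{n-1}$, define
\begin{align*}
g(z)&=\sum_{b\in[q]}f(z,b)=\sum_{s=1}^{k}w_s\prod_{i=1}^{n-1}\mu_i^{(s)}(z_i),\\
h(z)&=f(z,c)-\ell\,g(z)=\sum_{s=1}^{k-1}w_s\bigl(\mu_n^{(s)}(c)-\ell\bigr)\prod_{i=1}^{n-1}\mu_i^{(s)}(z_i).
\end{align*}
The $k$-th term is absent from $h$ because its coefficient is zero. Both $g(z)$ and $h(z)$ have the form $\sum_b\theta_b f(z,b)$ with $\theta_b\in\{1,\,1-\ell,\,-\ell\}\subseteq[-1,1]$. The triangle inequality, summed over $z$, therefore gives $\|g\|_1\le\|f\|_1$ and $\|h\|_1\le\|f\|_1$.

Let $M=\sum_{s=1}^k\prod_{i=1}^{n-1}\bigl(\mu_i^{(s)}(x_i)+\eta\bigr)$, a sum of positive terms. The induction hypothesis, applied to $g$ with $k$ components and to $h$ with $k-1$ components, yields
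\[
\eta^{k-1}|g(y)|\le\|f\|_1M
\qquad\text{and}\qquad
\eta^{k-2}|h(y)|\le\|f\|_1M .
\]
Since $f(x)=\ell\,g(y)+h(y)$, we conclude that
\[
\eta^{k-1}|f(x)|\le\|f\|_1\,(\ell+\eta)M\le\|f\|_1\sum_{s=1}^k\prod_{i=1}^{n}\bigl(\mu_i^{(s)}(x_i)+\eta\bigr),
\]
where the last step uses $\ell\le\mu_n^{(s)}(x_n)$ for every $s$.
\end{proof}

\end{document}
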